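\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{How is the Vortex Density Distributed in a Planar Vortex Glass?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The sample-to-sample distribution of the local density in a planar array of self-avoiding vortices with quenched point disorder is determined exactly. Without replicas, we prove that for any disorder strength and any number of vortices the thermally averaged density is distributed as that of a {\em single} vortex in a periodic cell whose width is the vortex spacing. The known quenched free energy corresponds to the second moment of this distribution. We also prove that the disorder induced roughness of the array is, on all length scales, the integral of a third thermal cumulant. Both results follow from a Toda flow which maps samples to samples and changes their probability in a known way.
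\end{abstract}

\maketitle

Vortices confined to a superconducting film and pinned by point defects form one of the simplest glasses \cite{NS}. Every sample selects its own pattern of vortex positions, which leaves a reproducible trace in the magnetic response \cite{Bolle}. This pattern is described by the thermally averaged density. Its disorder average is uniform, so that the pinning shows only in its fluctuations.

Exact work on self-avoiding vortices has concentrated on the free energy. The replica Bethe ansatz \cite{Kardar} gave its mean and its cumulants in the dilute limit \cite{EK}, and Emig and Bogner obtained the mean at all densities \cite{EB}. They found an unexpectedly simple sum of a thermal and a disorder term. Recently, the dilute predictions were tested numerically \cite{MSK}, and the replica method was extended to all free energy cumulants of two lines on a cylinder \cite{DL}. Stationary states are known for a fixed number of non-crossing lines in the infinite plane \cite{BL}, and jointly for single lines of different tilt on a cylinder \cite{CGS}. The distribution of the local density is known for one line on a cylinder, where it reduces to an exponential functional of a Brownian bridge \cite{GK,MY}. For a finite density of lines we are not aware of any exact result for this distribution beyond the second moment, which is implied by Ref.~\cite{EB}.

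In this paper, we obtain the complete distribution, and with it the local overlap of any number of replicas. It turns out to depend on the number of lines only through their spacing, which accounts for the simple form of the free energy. We also derive an exact relation between quenched and thermal fluctuations at arbitrary distances. The proofs are carried out for a lattice regularization, where the underlying identities hold at every system size, and the continuum limit is controlled by explicit bounds.

{\em Vortex system.} --- Let $N$ non-crossing lines $x_k(z)$ run along an infinite cylinder of circumference $L$, at mean density $\rho=N/L=1/a$ and temperature $T$. Their energy is
\begin{equation}
\label{H}
H=\sum_k\int dz\left\{\frac g2\left(\frac{dx_k}{dz}\right)^2+V(x_k,z)\right\},
\end{equation}
where $V$ is Gaussian white noise of strength $\Delta$. Disorder enters through the length $l_d=T^3/g\Delta$. We write $\langle\ldots\rangle$ for thermal and $[\ldots]$ for disorder averages; $\var$ and $\cov$ always refer to the disorder. Let $\varrho=\langle\sum_k\delta(x_k(0))\rangle$ be the local density, and let $\cN_x$ be the number of lines in the interval $(0,x)$ at $z=0$.

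The replica result of Ref.~\cite{EB} for the free energy density at $L\to\infty$ is
\begin{equation}
\label{fEB}
[f]=f_0\rho+\frac{\pi^2T^2}{6g}\rho^3+\frac{\Delta}{2T}\rho^2 .
\end{equation}
If the annealed self-energy is subtracted, the single line term is $f_0=g\Delta^2/24T^4$ \cite{BD}, and a Gaussian integration by parts gives $\partial_\Delta[f]=[\varrho^2]/2T$. Given the pure limit, Eq.~(\ref{fEB}) is therefore equivalent to
\begin{equation}
\label{second}
\var\varrho=\rho/6l_d .
\end{equation}
Our main result is that, for all $N$, $L$, $l_d$ and $\lambda\ge0$,
\begin{equation}
\label{main}
\left[e^{-\lambda\varrho}\right]=\exp\left\{-\rho\,l_d\arcosh^2\left(1+\frac{\lambda}{2l_d}\right)\right\}.
\end{equation}
The second result is that, for $0\le x\le L$,
\begin{equation}
\label{rough}
\var\langle\cN_x\rangle=\frac1{3l_d}\int_0^x dx'\left[\langle\cN_{x'}^3\rangle_c\right],
\end{equation}
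where $\langle\cN^3\rangle_c$ is the third thermal cumulant.

Throughout, the continuum model is defined as the limit of the following lattice model, with the spacing $\epsilon$ sent to zero after the lines have been made infinitely long. Equation~(\ref{main}) will be proven uniformly in $N$ at fixed $\rho$ and $l_d$, so that the thermodynamic limit can be taken in either order. For Eq.~(\ref{rough}) we prove that the difference of the two sides tends to zero at fixed $N$.

{\em Lattice model.} --- We place the lines on a ring of $M=L/\epsilon>N$ sites and set
\begin{equation}
\nu=\frac NM=\epsilon\rho,\qquad c=\frac{l_d}{\epsilon},\qquad t=\frac{Tz}{g\epsilon^2}.
\end{equation}
As the ``time'' $t$ increases, a line may jump from site $i$ to site $i+1$ if the latter is empty. With respect to Lebesgue measure on the jump times, a family of lines with occupation numbers $\hat n_i(t)$ has the weight
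\begin{equation}
\label{weight}
\exp\sum_i\int\hat n_i\left(\frac{dB_i}{\sqrt c}-\frac{dt}{2c}\right),
\end{equation}
where the $B_i(t)$ are independent Brownian motions. This is the O'Connell--Yor polymer \cite{OY} on a ring. In the frame that moves with the mean drift, it is a standard discretization of Eq.~(\ref{H}) \cite{Nica}.

Let $\sigma=(-1)^{N-1}$, and let $F$ be an $M\times N$ matrix whose rows obey the It\^o equations
\begin{equation}
\label{sde}
dF_i=F_{i-1}\,dt+c^{-1/2}F_i\,dB_i,\qquad F_0=\sigma F_M .
\end{equation}
The $N\times N$ minors $p_I(F)$ then evolve as the partition functions of lines that end on the set $I$. In particular, positive minors stay positive. Matrices with positive minors, modulo changes of basis of the columns, form the positive Grassmannian $\cG$, of dimension $D=N(M-N)$. The lines at later times are described by a second matrix $G$. Its mirror image $\tilde G_i=G_{M+1-i}$ obeys Eq.~(\ref{sde}) in reversed time. An overall sign of the minors is irrelevant.

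At a given time, the set $I$ is occupied with probability $p_I(F)p_I(G)/\det G^TF$. By the Cauchy--Binet formula, the projector
\begin{equation}
\Pi=F(G^TF)^{-1}G^T
\end{equation}
gives the local occupation $n_i=\langle\hat n_i\rangle=\Pi_{ii}$. It also gives the thermally averaged rate $j_i$ of jumps from $i$ to $i+1$,
\begin{equation}
j_i=\Pi_{i,i+1}\quad(1\le i<M),\qquad j_0=\sigma\Pi_{M1}.
\end{equation}
Sites $0$ and $M$ are identified, and the lattice version of $\varrho$ is $n_0/\epsilon$.

The $N$-line transfer matrices of successive unit time intervals are independent and identically distributed, and have strictly positive entries. Their products thus contract Hilbert's projective metric to zero almost surely \cite{Birkhoff}. Hence boundary conditions are forgotten, and Eq.~(\ref{sde}) has at most one stationary law on $\cG$. For infinitely long lines, $F$ and $\tilde G$ are independent samples of the law that we construct next.

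{\em Stationary state.} --- We extend the rows of $F$ to all integers by $F_{i-M}=\sigma qF_i$. The physical value is $q=1$, but general $q>0$ will be needed later. Define
\begin{align}
\pi_m&=\det(F_{m-N+1},\ldots,F_m),\nonumber\\
W_i&=\det(F_i,F_{i+2},\ldots,F_{i+N})/\pi_{i+N},
\end{align}
and $W^q=\sum_{i=0}^{M-1}W_i$, $W=W^1$. In this sum only $W_0\propto q$ depends on $q$. Let $\Theta$ be the $SL_M$ invariant homogeneous volume element of the Grassmannian, which is Lebesgue measure in an affine chart. With the $\pi_m$ taken at $q=1$,
\begin{equation}
\omega=\Theta\big/\textstyle\prod_{m=1}^M\pi_m
\end{equation}
is a measure on $\cG$. It is invariant under cyclic shifts and under rescalings of the rows.

Up to a reflection, $W$ is the superpotential of Marsh and Rietsch \cite{MR}, and we use the following known facts \cite{MR,RW}. There are global coordinates $u_{\alpha\beta}\in\mathbb R$ on $\cG$, with $1\le\alpha\le N$ and $1\le\beta\le M-N$, in which $\omega$ is proportional to Lebesgue measure and
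\begin{align}
W={}&e^{u_{11}}+e^{-u_{N,M-N}}+\sum e^{u_{\alpha+1,\beta}-u_{\alpha\beta}}\nonumber\\
&+\sum e^{u_{\alpha,\beta+1}-u_{\alpha\beta}} .
\label{EHX}
\end{align}
Suitably normalized, all minors are Laurent polynomials in the $e^{u_{\alpha\beta}}$ with positive coefficients. Thus $W$ is strictly convex and grows exponentially in $u$, while logarithms of ratios of minors grow at most linearly. This justifies all the averages below. Potentials of this type were brought to polymer models in Refs.~\cite{OC,OSZ}.

We claim that the stationary law is
\begin{equation}
\label{stat}
\frac{e^{-cW}\omega}{\cZ(c)},\qquad \cZ(c)=\int_\cG e^{-cW}\omega .
\end{equation}
The generator of Eq.~(\ref{sde}) on $\cG$ is $\cS+\sum_i\partial_i^2/2c$. Here $\cS$ is the vector field $F_i\mapsto F_{i-1}$, and $\partial_i$ rescales row $i$. The It\^o drift is proportional to $\sum_i\partial_i$, which acts trivially. The $\partial_i$ preserve $\omega$. The field $\cS$ preserves $\Theta$ and satisfies $\cS\ln\pi_{i+N}=W_i$, so its divergence with respect to $\omega$ is $-W$. The adjoint generator therefore annihilates $e^{-cW}$ if
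\begin{equation}
\label{FP}
c\,\cS W+\frac c2\sum_i(\partial_iW)^2+W-\frac12\sum_i\partial_i^2W=0 .
\end{equation}
Since $\partial_iW=W_i-W_{i-1}$ and $\sum_i\partial_i^2W=2W$, the last two terms cancel. To compute $\cS W$, expand a row in the next $N$ rows, $F_i=W_iF_{i+1}-Y_iF_{i+2}+\ldots$, with $Y_i=0$ if $N=1$. In the numerator of $W_i$, the field $\cS$ can replace $F_i$ by $F_{i-1}$, or $F_{i+2}$ by $F_{i+1}$. Including the denominator,
\begin{equation}
\cS W_i=(W_{i-1}W_i-Y_{i-1})+Y_i-W_i^2 .
\end{equation}
The sum over $i$ is $-\frac12\sum_i(W_i-W_{i-1})^2$, which proves Eq.~(\ref{FP}). Since the diffusion has smooth coefficients and never leaves $\cG$, this infinitesimal invariance implies stationarity \cite{EthierKurtz}.

Two consequences will be used. First, by It\^o's formula for $\ln\pi_{i+N}$, the logarithm of the partition function grows at the mean rate
\begin{equation}
\label{Gamma}
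\Gamma=[W]/M-N/2c .
\end{equation}
Second, the minimum of $W$ is unique and hence invariant under the cyclic shift (cf.~Ref.~\cite{Karp}). The column space of $F$ is then invariant under the hopping matrix. Its positive minors form the Perron vector of the pure $N$-line problem, and each $W_i$ equals the Perron eigenvalue. Thus $\min W=Mw$, with
\begin{equation}
\label{w}
w=\frac{\sin\pi\nu}{\sin(\pi/M)},\qquad 1-\frac{\pi^2\nu^2}6\le\frac wN\le1 .
\end{equation}

{\em Toda flow.} --- The quantities $n_i$ and $j_i$ depend on $F$ and $G$ through the inverse of an $N\times N$ matrix, and a direct average over Eq.~(\ref{stat}) looks hopeless. We use a change of variables instead. Let $U$ be the strictly upper triangular part of $\Pi$, and consider on $\cG\times\cG$ the flow in an auxiliary parameter $s$,
\begin{equation}
\label{flow}
\dot F=UF,\qquad \dot G=-U^TG .
\end{equation}
Then $\dot\Pi=U\Pi-\Pi U$, which is a Toda flow of a full matrix \cite{Toda}. For $N=1$ it is a lattice form of the path transformation of Ref.~\cite{DMY}. The flow conserves the corner element $\Pi_{M1}$, and hence $j_0$. It also conserves $G^TF$, which we normalize to $1$. The mirror operation $(F,G)\to(\tilde G,\tilde F)$ reverses $s$, fixes $j_0$, and permutes the other $j_i$.

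In terms of the $N\times N$ matrices $P_m=\sum_{i=1}^mG_i^TF_i$, Eq.~(\ref{flow}) reads
\begin{equation}
\label{rows}
\dot F_i=F_i(1-P_i),\qquad\dot G_i^T=-P_{i-1}G_i^T .
\end{equation}
Now let the extension parameter vary as $q=e^s$, and set $P_{i-M}=P_i-1$. The first of these equations then holds for all integers $i$. Each difference $P_k-P_{k-1}$ is a column vector times $F_k$. For $i\le m$ we thus have
\begin{equation}
\dot F_i=F_i(1-P_m)+\sum_{i<k\le m}\gamma_{ik}F_k ,
\end{equation}
where $\gamma_{i,i+1}=j_i$ for $1\le i<M$, and $\gamma_{01}=qj_0$. Insert this into a determinant whose last row is $F_m$. The first term contributes the factor $\tr(1-P_m)$. The sum drops out of $\pi_m$, since it only repeats rows. In the numerator of $W_i$, only the replacement of $F_i$ by $F_{i+1}$ survives. Therefore
\begin{equation}
\label{key}
\frac d{ds}\ln\pi_m=N-\tr P_m,\qquad \frac{dW_i}{ds}=\gamma_{i,i+1}.
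\end{equation}

It follows that $W^q(F)$ changes at the rate $qj_0+\sum_{i=1}^{M-1}j_i$. By mirror symmetry, $W^{1/q}(\tilde G)$ changes at the rate $-j_0/q-\sum_{i=1}^{M-1}j_i$. Only the conserved $j_0$ is left in the sum, and integration gives
\begin{align}
&W^{q}(F(s))+W^{1/q}(\tilde G(s))\nonumber\\
&\qquad=W(F(0))+W(\tilde G(0))+y\,j_0 ,
\label{energy}
\end{align}
with $y=2\cosh s-2$. The sublevel sets of $W$ are compact. Hence Eq.~(\ref{energy}) also shows that the flow exists for all $s$ and never leaves $\cG\times\cG$.

Next we show that the flow preserves $\omega(F)\omega(\tilde G)$. The measure $\Theta(F)\Theta(\tilde G)/(\det G^TF)^M$ is invariant under the conjugation of $\Pi$ by any fixed matrix in $SL_M$. Our vector field is $\sum_{i<k}\Pi_{ik}X_{ik}$, where $X_{ik}$ generates the conjugation by the elementary matrix with entry $(i,k)$. Since $X_{ik}\Pi_{ik}=n_k-n_i$, its divergence with respect to this measure is
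\begin{equation}
\label{div}
\sum_{i<k}(n_k-n_i)=\sum_i(2i-M-1)\,n_i .
\end{equation}
It remains to account for the denominators of $\omega$. For $1\le m<N$, the determinant $\pi_m$ contains the factor $q^{N-m}$, which is absent from $\omega$. Equation~(\ref{key}) thus shows that the logarithm of the denominator of $\omega(F)$ changes at the rate
\[
\sum_i(i-1)n_i-\tfrac12N(N-1).
\]
For $\omega(\tilde G)$ the rate is $-\sum_i(M-i)n_i+\frac12N(N-1)$. The two rates add up to Eq.~(\ref{div}), so the total divergence vanishes.

We conclude that the flow up to time $s$ maps
\begin{align}
&e^{-cyj_0}\,e^{-cW(F)-cW(\tilde G)}\,\omega(F)\omega(\tilde G)\nonumber\\
&\quad\longmapsto\ e^{-cW^q(F)-cW^{1/q}(\tilde G)}\,\omega(F)\omega(\tilde G).
\label{map}
\end{align}
The rescaling $F_i=q^{-i/M}F_i'$ preserves $\omega$ and gives $W^q(F)=q^{1/M}W(F')$. Comparing the total masses in Eq.~(\ref{map}), we obtain for all $N<M$, $c>0$ and real $s$
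\begin{equation}
\label{product}
\left[e^{-2c(\cosh s-1)j_0}\right]=\frac{\cZ(ce^{s/M})\,\cZ(ce^{-s/M})}{\cZ(c)^2}.
\end{equation}
This determines the law of $j_0$. For $N=1$, $M=2$, one has $\cZ=2K_0(2c)$, and Eq.~(\ref{product}) is Macdonald's formula for the product of two Bessel functions.

{\em Local density.} --- The continuum limit of Eq.~(\ref{product}) requires only convexity. The function $R(c)=\ln\cZ(c)+cMw$ satisfies
\begin{equation}
(c\,\partial_c)^2R=c^2\var W-c\,[W-Mw].
\end{equation}
Both terms on the right lie between $0$ and $D$. For the first, this is the theorem of Nguyen and Wang that the logarithm of a log-concave density on $\mathbb R^D$ has variance at most $D$ \cite{FMW}. For the second, use $W-Mw\le(u-u_{\min})\cdot\nabla W$ and integrate by parts. The second difference of $R$ with step $s/M$ in $\ln c$ is thus at most $Ds^2/M^2\le\nu s^2$ in modulus. Setting $\lambda=yl_d$, we find
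\begin{equation}
\label{bound}
\left|\ln\left[e^{-\lambda j_0/\epsilon}\right]+2cMw\left(\cosh\frac sM-1\right)\right|\le\nu s^2 .
\end{equation}
As $\epsilon\to0$, we have $\nu\to0$, $M\ge1/\nu\to\infty$, and $w/N\to1$ by Eq.~(\ref{w}). Since $c\nu=\rho l_d$, the second term tends to $\rho l_ds^2$, uniformly in $N$. With $\cosh s=1+\lambda/2l_d$, this proves Eq.~(\ref{main}) for the variable $j_0/\epsilon$.

To pass from $j_0$ to $n_0$, we show that the lines jump with nearly unit rate. In a given sample they perform a Markov process. A line at site $i$ of the configuration $I$ jumps with rate $r_i=p_{I'}(G)/p_I(G)$, where $I'$ is the resulting configuration, and $r_i=0$ if the jump is blocked. Thus $\langle\hat n_ir_i\rangle=j_i$. The relative entropy per unit time with respect to $N$ independent Poisson walkers of unit rate is
\begin{equation}
\label{entropy}
h=\sum_i\langle\hat n_i(r_i\ln r_i-r_i+1)\rangle\ge\sum_i(\sqrt{j_i}-\sqrt{n_i})^2 .
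\end{equation}
Here we used $r\ln r-r+1\ge(\sqrt r-1)^2$ and the Cauchy--Schwarz inequality.

The same entropy can be read off from the likelihood ratio of the two processes on $0\le t\le1$, given the initial configuration. Its logarithm is the sum of three terms: the constant $N$, the exponent in Eq.~(\ref{weight}), and $\ln p_{I(1)}(G(1))-\ln p_{I(0)}(G(0))$, where $G$ follows its linear equation without normalization. We take thermal and disorder averages. By Gaussian integration by parts, the second term gives $\sum_i[n_i(1-n_i)]/c-N/2c\le N/2c$. By stationarity, the third gives $-\Gamma$, which is at most $N/2c-w$ by Eq.~(\ref{Gamma}). Hence $[h]\le N-w+N/c$. With translation invariance and Eq.~(\ref{w}), this yields
\begin{equation}
\left[(\sqrt{j_0}-\sqrt{n_0})^2\right]\le\nu\delta,\qquad\delta=\frac1c+\frac{\pi^2\nu^2}6 .
\end{equation}
Since $[n_0]=\nu$, the Cauchy--Schwarz inequality gives
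\begin{equation}
\label{close}
\left[\,|j_0-n_0|\,\right]/\epsilon\le\rho\,(2\sqrt\delta+\delta)\to0 .
\end{equation}
This bound is again uniform in $N$, and the proof of Eq.~(\ref{main}) is complete.

Expanding Eq.~(\ref{main}) in $\lambda$, we obtain all disorder cumulants of the local density,
\begin{equation}
\label{cumulants}
[\varrho^m]_c=\frac{\{(m-1)!\}^3}{(2m-1)!}\,\frac{\rho}{l_d^{\,m-1}} .
\end{equation}
For $m=2$ this is Eq.~(\ref{second}), and so agrees with the replica result (\ref{fEB}). At $N=2$ and finite $L$ it also agrees with the mean free energy of Ref.~\cite{DL}. The next two cumulants are $\rho/15l_d^2$ and $3\rho/70l_d^3$. The distribution is infinitely divisible, since
\begin{equation}
\ln\left[e^{-\lambda\varrho}\right]=2\rho l_d\!\int_0^\infty\!\frac{dv}v\,(e^{-\lambda v}-1)\,e^{-2l_dv}K_0(2l_dv).
\end{equation}
This follows by differentiating in $\lambda$ and using $\int_0^\infty e^{-v\cosh s}K_0(v)\,dv=s/\sinh s$.

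These results have a simple interpretation. Equation~(\ref{main}) contains $N$ and $L$ only through $a=L/N$. Therefore $\varrho$ is distributed exactly as for one line on a cylinder of circumference $a$. By the known formula for that case \cite{MY},
\begin{equation}
\label{cell}
\frac1\varrho\ \stackrel{\rm law}{=}\ \int_0^adx\;e^{\sqrt{2/l_d}\;b(x)},
\end{equation}
with $b$ a standard Brownian bridge on $(0,a)$. Replacing the neighbors of a vortex by a cell of width $a$ is normally a scaling argument. For the local density it is exact, provided the cell is periodic. Through $\partial_\Delta[f]=[\varrho^2]/2T$, this accounts for the form of Eq.~(\ref{fEB}). It is the free energy of the pure array plus the disorder contribution of one line per cell, with no room for a mixed term.

At weak disorder, $a\ll l_d$, Eq.~(\ref{cumulants}) describes small Gaussian fluctuations of relative variance $a/6l_d$. In the dilute limit $a\gg l_d$, the natural variable is the free energy $E=-T\ln(\varrho/\rho)$ needed to force a vortex through a given point. Take $\lambda=a\,e^{\mathcal E/T}$ in Eq.~(\ref{main}), with $\mathcal E/T$ positive and of order $\sqrt{a/l_d}$. On this scale $e^{-\lambda\varrho}$ becomes the indicator of $E>\mathcal E$, and
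\begin{equation}
{\rm Prob}(E>\mathcal E)\to\exp\left(-\frac{T\mathcal E^2}{g\Delta a}\right).
\end{equation}
The cost of a local rearrangement of the dilute glass thus follows a Rayleigh law.

{\em Roughness.} --- The flow also carries information on finite distances. Let $\cN_m=\sum_{i=1}^m\hat n_i$, with $0\le m\le M$. By Eq.~(\ref{rows}), the derivative of $G_i^TF_i$ equals $(P_i-P_i^2)-(P_{i-1}-P_{i-1}^2)$. Summing over $i$ gives $\dot P_m=P_m-P_m^2$. The solution is $P_m(s)=e^sP(1-P+e^sP)^{-1}$, with $P=P_m(0)$. The Cauchy--Binet formula gives $\det(1-P+e^sP)=\langle e^{s\cN_m}\rangle$, where the average refers to the initial sample. Hence $\tr P_m(s)=\partial_s\ln\langle e^{s\cN_m}\rangle$. For $\phi_m=\ln(\pi_m/\pi_0)$, Eq.~(\ref{key}) now yields
\begin{equation}
\phi_m(s)=\phi_m(0)-\ln\langle e^{s\cN_m}\rangle .
\end{equation}

In the final measure of Eq.~(\ref{map}), the rescaled matrix $F'$ has a cyclically invariant law. The rescaling $F_i=q^{-i/M}F_i'$ therefore gives $\phi_m(s)$ the mean $-\nu ms$. Pulled back to the initial measure, this reads
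\[
\left[e^{-cyj_0}\left(\ln\langle e^{s\cN_m}\rangle-\nu ms-\phi_m(0)\right)\right]=0 .
\]
Since $y$ is even in $s$, we can eliminate $\phi_m(0)$ by subtracting the same equation at $-s$. The result is the exact lattice identity
\begin{equation}
\label{master}
\left[e^{-cyj_0}\left(\ln\frac{\langle e^{s\cN_m}\rangle}{\langle e^{-s\cN_m}\rangle}-2\nu ms\right)\right]=0 .
\end{equation}
It constrains all odd thermal cumulants. The term of order $s^3$ is
\begin{equation}
\label{third}
\cov\left(j_0,\langle\cN_m\rangle\right)=\frac1{6c}\left[\langle\cN_m^3\rangle_c\right].
\end{equation}

To obtain Eq.~(\ref{rough}), we use translation invariance in the form
\begin{equation}
\var\langle\cN_m\rangle=m\var n_0+2\sum_{k=1}^{m-1}\cov\left(n_0,\langle\cN_k\rangle\right).
\end{equation}
Since $0\le\cN_k\le N$, Eq.~(\ref{close}) allows us to replace $n_0$ by $j_0$ in the sum, with a total error $O(N^2\sqrt\delta)$. The first term vanishes in the limit. Indeed, $n_0/\epsilon$ has mean $\rho$ and converges in law to a variable of the same mean, so it is uniformly integrable. Together with $n_0\le1$ this gives $[n_0^2]=o(\epsilon)$. Inserting Eq.~(\ref{third}) and $1/c=\epsilon/l_d$ proves Eq.~(\ref{rough}). As a check, for one line and to first order in the disorder, both sides can be computed directly and equal $x^2(L-x)^2/6l_dL^3$.

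{\em Discussion.} --- Since $\cN_x-\rho x$ measures the relative displacement of the vortices in units of $a$, Eq.~(\ref{rough}) expresses the quenched roughness of the array through a thermal response. The predicted super-rough growth $4\pi^2\var\langle\cN_x\rangle\simeq\mathcal A\ln^2x$ \cite{CO} then corresponds to a third cumulant that decays as $(\ln x)/x$.

The following estimate of this decay is heuristic and serves only as a further check. Assume $[\langle\cN_x^2\rangle_c]\simeq\kappa\ln x$, with $\kappa=\pi^{-2}(1+1/\pi^2\rho l_d)^{-1/2}$ as given by the stiffness of Ref.~\cite{EB}. Under the weight $e^{s\cN_x}$, each end of the interval shifts the density near the other end by $s\kappa/2x$, and thereby changes $\kappa$. This gives $[\langle\cN_x^3\rangle_c]\simeq(3\kappa\,\partial_\rho\kappa/2x)\ln x$, so that $\mathcal A=\pi^2\kappa\,\partial_\rho\kappa/l_d$. In terms of the reduced temperature $\tau=1-\pi^2\kappa$ of the random field XY model, one finds $\mathcal A=2\tau^2-2\tau^3+O(\tau^4)$. This agrees with the two-loop calculation of Ref.~\cite{RLW}.

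We have not proven these large distance asymptotics, because Eq.~(\ref{master}) leaves the even thermal cumulants undetermined. Our proofs also rely on the determinantal structure of self-avoiding lines, and do not cover a finite range interaction or a finite persistence length. Within this model, Eq.~(\ref{main}) fixes the whole histogram of a map of the vortex density in terms of the single ratio $a/l_d$. It can thus be used to determine the disorder strength from local imaging or from simulations.

\end{document}
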